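# A short proof of scattering for the Dirac equation with Chern–Simons–Proca gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh and Lee proved small-data global existence and weighted scattering for the planar Dirac equation with a static Chern–Simons–Proca field, by an analysis of space-time resonances. We give a short proof with no frequency decomposition and no case analysis. The main point is that a Lorentz boost commutes with convolution by $K$ up to the harmless operator $(y_jK)*\partial_t$. The proof also removes the assumption that the data lie in $H^{50}$.

## 1. Introduction

Let
$$
\alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \alpha^0=I,
$$
and put $\mathcal D=-i\alpha\cdot\nabla+\beta$ and $U(t)=e^{-it\mathcal D}$. For $\psi:\mathbb R^{1+2}\to\mathbb C^2$ let $J^\mu=\psi^\dagger\alpha^\mu\psi$, and let $G$ be the kernel of $(1-\Delta)^{-1}$. The equation studied in [HL] is
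$$
(-i\partial_t+\mathcal D)\psi=N(\psi),\qquad \psi(0)=\psi_0, \tag{1}
$$
where
$$
\begin{aligned}
N(\psi)={}&(G*J^0)\psi-(G*J^1)\alpha^1\psi-(G*J^2)\alpha^2\psi\\
&+(\partial_1G*J^2-\partial_2G*J^1)\psi+(\partial_2G*J^0)\alpha^1\psi-(\partial_1G*J^0)\alpha^2\psi .
\end{aligned}
$$
We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $D=-i\nabla$ and $\|g\|_{H^s}=\|\langle D\rangle^sg\|_2$. The space $\Sigma^k=H^k(\langle x\rangle^2dx)$ is given the norm
$$
\|g\|_{\Sigma^k}=\|g\|_{H^k}+\|x_1g\|_{H^k}+\|x_2g\|_{H^k}.
$$

### Previous results

Huh and Lee [HL, Theorem 1.2] showed that if $s\ge50$ and $\|\psi_0\|_{H^s}+\|x\psi_0\|_{H^5}$ is small, then (1) has a unique global solution in $C(\mathbb R;H^s)$, which scatters in $\Sigma^5$. Their proof splits the nonlinearity according to four signs and up to six dyadic frequencies. The resulting cases are treated by null structures, normal forms and Coifman–Meyer estimates. I know of no other proof.

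For the Yukawa nonlinearity $(G*(\psi^\dagger\beta\psi))\beta\psi$, small-data scattering is known in $L^2$ [CL], through a null structure that (1) lacks. Local cubic Dirac equations in the plane have been treated by vector fields at high regularity [DL, Z]. The recent work [LY] proves modified scattering for the Coulomb potential, again by space-time resonances.

### The result

**Theorem 1.** *Let $k\ge4$ be an integer and $0<\delta<1/k$. There is $\varepsilon_0>0$ such that, if $\varepsilon=\|\psi_0\|_{\Sigma^k}\le\varepsilon_0$, then (1) has a unique solution $\psi\in C(\mathbb R;H^k)$. It belongs to $C(\mathbb R;\Sigma^k)$ and satisfies $\|\psi(t)\|_\infty\lesssim_a\varepsilon\langle t\rangle^{-a}$ for every $a<1$. Moreover, there are $\phi^\pm\in\Sigma^k$ with the following properties.*

*(a) For $\pm t\ge0$,*
$$\|U(-t)\psi(t)-\phi^\pm\|_{\Sigma^k}\lesssim\varepsilon^3\langle t\rangle^{-\delta}.$$

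*(b) If also $\psi_0\in H^s$ for some real $s\ge k$, with norm of any size, then $\psi\in C(\mathbb R;H^s)$ and $\psi(t)-U(t)\phi^\pm\to0$ in $H^s$ as $t\to\pm\infty$.*

*(c) For every $0\le\theta<1$, $\psi(t)-U(t)\phi^\pm\to0$ in $H^k(\langle x\rangle^{2\theta}dx)$ as $t\to\pm\infty$.*

The case $k=5$, $s\ge50$ gives the theorem of Huh and Lee.

**The meaning of weighted scattering.** Statement (a) is the usual meaning of scattering in a weighted space, and it is the estimate established in [HL, Proposition 3.2]. However, [HL] formally defines scattering by $\|\psi(t)-U(t)\phi^\pm\|_{\Sigma^5}\to0$, which is (c) with $\theta=1$, and infers this from (a). The inference is not valid, because $U(t)$ is not uniformly bounded on $\Sigma^5$. In Section 5 we prove that (c) with $\theta=1$ is in fact false, even for small Schwartz data. So the theorem of [HL] must be read in the sense (a), and the range in (c) is optimal.

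### What is new, and what is borrowed

The main contribution is the proof in Sections 2–4. It uses only Sobolev embedding, interpolation between the spaces $H^s$, Picard iteration, Gronwall's inequality, and the product inequality [T, Appendix A]
$$
\|uv\|_{H^s}\lesssim\|u\|_\infty\|v\|_{H^s}+\|u\|_{H^s}\|v\|_\infty\qquad(s\ge0). \tag{2}
$$
The weaker hypothesis, statement (c) and its optimality are also new.

The use of boosts for Klein–Gordon equations is due to Klainerman [K], and their spinor version was used by Bachelot [Ba]. The idea of controlling $xU(-t)\psi$ by a single boost, up to $x$ times the nonlinearity, comes from Hayashi and Naumkin [HN]. See [S] and [HNO] for related weighted scattering results on one-dimensional Dirac equations and on semirelativistic Hartree equations in dimensions $n\ge3$. Our observation is that this idea replaces the whole resonance analysis of (1), although (1) is not Lorentz invariant.

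## 2. Two lemmas

Since $\mathcal D$ is self-adjoint and $\mathcal D^2=1-\Delta$, the group $U(t)$ is unitary on each $H^s$, and $\|\mathcal Dg\|_{H^{s-1}}=\|g\|_{H^s}$. The symbol $\mathcal D(\xi)=\alpha\cdot\xi+\beta$ is Hermitian, so $|\partial_{\xi_j}e^{-it\mathcal D(\xi)}|\le|t|$. Hence $U(t)$ is a strongly continuous group on $\Sigma^k$, with
$$
\|U(t)g\|_{\Sigma^k}\le\|g\|_{\Sigma^k}+2|t|\,\|g\|_{H^k}. \tag{3}
$$
Also $U(t)=\sum_\pm e^{\mp it\langle D\rangle}\Pi_\pm$, where $\Pi_\pm=\frac12(1\pm\mathcal D\langle D\rangle^{-1})$. The symbols of $\Pi_\pm$ and their gradients are bounded, so $\Pi_\pm$ are bounded on $\Sigma^k$.

**Lemma 2 (decay).** *For $\frac12<a<1$, we have $\|U(t)g\|_\infty\lesssim_a\langle t\rangle^{-a}\|g\|_{\Sigma^4}$.*

*Proof.* For $|t|\le1$ use Sobolev embedding. For the remaining times it suffices, by complex conjugation and density, to prove that
$$
I=\int e^{it\Phi(\xi)}h(\xi)\,d\xi,\qquad \Phi(\xi)=v\cdot\xi-\langle\xi\rangle,
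$$
satisfies $|I|\lesssim t^{-a}\|\langle\xi\rangle^4h\|_{H^1}$ for $t\ge1$, $v\in\mathbb R^2$ and $h\in C_c^\infty$.

Put $w=\nabla\Phi=v-\xi/\langle\xi\rangle$. The symmetric matrix $\nabla w$ has eigenvalues $-\langle\xi\rangle^{-1}$ and $-\langle\xi\rangle^{-3}$. The map $\xi\mapsto w$ is a diffeomorphism onto the unit disc $\Omega$ centred at $v$, and $d\xi=\langle\xi\rangle^4dw$. Integrate by parts once, using
$$
e^{it\Phi}=\frac{(1-iw\cdot\nabla_\xi)e^{it\Phi}}{1+t|w|^2},\qquad
\Big|\operatorname{div}_\xi\frac{w}{1+t|w|^2}\Big|\le\frac4{1+t|w|^2}.
$$
Since $1+t|w|^2\ge t^a|w|^{2a}$, this gives
$$
|I|\le\int\frac{5|h|+|w||\nabla h|}{1+t|w|^2}\,d\xi
\le t^{-a}\int_\Omega\big(5|w|^{-2a}|h|+|w|^{1-2a}|\nabla h|\big)\langle\xi\rangle^4\,dw .
$$
Fix $1<q<1/a$. The norms of $|w|^{-2a}$ in $L^q(\Omega)$ and of $|w|^{1-2a}$ in $L^2(\Omega)$ are bounded uniformly in $v$. By Hölder's inequality and $dw\le d\xi$, the last integral is
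$$\lesssim\|\langle\xi\rangle^4h\|_{q'}+\|\langle\xi\rangle^4\nabla h\|_2.$$
Since $2<q'<\infty$, the embedding $H^1(\mathbb R^2)\subset L^{q'}$ finishes the proof. ∎

The only property of $N$ needed for Theorem 1 is that it is a finite sum of terms $T_K(\psi,\psi,\psi)$, where
$$
T_K(u_1,u_2,u_3)=\big(K*(u_1^\dagger Au_2)\big)Bu_3,\qquad \langle y\rangle K\in L^1(\mathbb R^2), \tag{4}
$$
and $A,B$ are constant matrices. The kernels $G$ and $\partial_jG$ satisfy this condition. Indeed $G=\int_0^\infty e^{-\tau}p_\tau\,d\tau$, where $p_\tau$ is the heat kernel, and by scaling
$$\|\langle y\rangle p_\tau\|_1+\|\langle y\rangle\nabla p_\tau\|_1\lesssim\tau^{1/2}+\tau^{-1/2}.$$

**Lemma 3 (products).** *Let $K\in L^1$ and $s>1$. Then $T_K$ is bounded from $(H^s)^3$ to $H^s$, and*
$$
\|T_K(\psi,\psi,\psi)\|_{H^s}\lesssim\|\psi\|_\infty^2\|\psi\|_{H^s}. \tag{5}
$$
*If one of $u_1,u_2,u_3$ equals $u$ and the other two equal $\psi$, then*
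$$
\|T_K(u_1,u_2,u_3)\|_{H^{k-1}}\lesssim\|\psi\|_\infty^{1+1/k}\,\|\psi\|_{H^k}^{1-1/k}\,\|u\|_{H^{k-1}}. \tag{6}
$$

*Proof.* We have
$$T_K(u_1,u_2,u_3)=\int K(y)\,(u_1^\dagger Au_2)(\cdot-y)\,Bu_3\,dy.$$
All the norms are invariant under translation and conjugation. By Minkowski's inequality, it therefore suffices to estimate ordinary products of three scalar functions. The first two claims follow from (2) and $H^s\subset L^\infty$.

For (6), let $m$ be the product of the two factors that come from $\psi$. Multiplication by $m$ has norm at most $\|\psi\|_\infty^2$ on $L^2$. By (2), its norm on $H^k$ is $\lesssim\|m\|_{H^k}\lesssim\|\psi\|_\infty\|\psi\|_{H^k}$. Now interpolate, using $H^{k-1}=[L^2,H^k]_{1-1/k}$. ∎

## 3. The weighted estimate

Put
$$
P=\partial_t+i\mathcal D,\qquad L_j=t\partial_j+x_j\partial_t,\qquad \Gamma_j=L_j-\tfrac12\alpha^j\qquad(j=1,2).
$$
Let $\psi\in C([0,T];\Sigma^k)$ solve (1), and write $N=N(\psi)$ and $f(t)=U(-t)\psi(t)$. Then $P\psi=iN$ and $f'=iU(-t)N$.

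Since
$$
x_jT_K(u_1,u_2,u_3)=T_K(u_1,u_2,x_ju_3), \tag{7}
$$
Lemma 3 gives $N\in C([0,T];\Sigma^k)$. Thus $f\in C^1([0,T];\Sigma^k)$ and $\psi,N\in C^1([0,T];\Sigma^{k-1})$. In particular $L_j\psi$ and $L_jN$ are continuous with values in $H^{k-1}$. This justifies the following three identities, in which derivatives are taken in the sense of distributions.

**The boost and the equation.** The Pauli matrices anticommute, so
$$[P,L_j]=\partial_j+\alpha^j\partial_t=\tfrac12(P\alpha^j+\alpha^jP).$$
Equivalently, $P\Gamma_j=(L_j+\frac12\alpha^j)P$. Hence
$$
\frac{d}{dt}\,U(-t)\Gamma_j\psi=iU(-t)\big(L_j+\tfrac12\alpha^j\big)N. \tag{8}
$$

**The boost and the weight.** For fixed $g\in\Sigma^k$, the same commutation relation shows that $\Gamma_jU(t)g$ is a free solution. Its initial value is
$$
S_jg:=-ix_j\mathcal Dg-\tfrac12\alpha^jg=-i\mathcal D(x_jg)+\tfrac12\alpha^jg .
$$
So $\Gamma_jU(t)g=U(t)S_jg$. For $\psi=U(t)f(t)$ there is one more term, $x_jU(t)f'$, and we get
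$$
U(-t)\Gamma_j\psi=S_jf+iU(-t)(x_jN). \tag{9}
$$
The second formula for $S_j$ shows that
$$
\big|\,\|S_jg\|_{H^{k-1}}-\|x_jg\|_{H^k}\big|\le\tfrac12\|g\|_{H^{k-1}}. \tag{10}
$$

**The boost and the nonlinearity.** Writing $x_j=(x_j-y_j)+y_j$ inside a convolution gives
$$L_j(K*\rho)=K*L_j\rho+(y_jK)*\partial_t\rho.$$
Therefore, by the Leibniz rule,
$$
\begin{aligned}
L_jT_K(\psi,\psi,\psi)={}&T_K(L_j\psi,\psi,\psi)+T_K(\psi,L_j\psi,\psi)+T_K(\psi,\psi,L_j\psi)\\
&+T_{y_jK}(\partial_t\psi,\psi,\psi)+T_{y_jK}(\psi,\partial_t\psi,\psi).
\end{aligned} \tag{11}
$$

**Proposition 4.** *Suppose $M=\sup_{[0,T]}\|f(t)\|_{\Sigma^k}\le1$. Then*
$$
\|f(t_2)-f(t_1)\|_{\Sigma^k}\le CM^3\langle t_1\rangle^{-\delta}\qquad(0\le t_1\le t_2\le T),
$$
*where $C$ depends only on $k$ and $\delta$.*

*Proof.* Define $a\in(\frac12,1)$ by $a(1+1/k)=1+\delta$. We have $\|\psi\|_{H^k}\le M$, and $\|\psi\|_\infty\lesssim M\langle t\rangle^{-a}$ by Lemma 2. So the coefficient of $\|u\|_{H^{k-1}}$ in (6) is $O(M^2\langle t\rangle^{-1-\delta})$. Since $2a\ge1+\delta$, (5) gives
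$$
\|f'\|_{H^k}=\|N\|_{H^k}\lesssim M^3\langle t\rangle^{-1-\delta}. \tag{12}
$$

By (3), $\|x_j\psi\|_{H^{k-1}}\lesssim M\langle t\rangle$. Hence (6) and (7) give
$$
\|x_jN\|_{H^{k-1}}\lesssim M^3\langle t\rangle^{-\delta}. \tag{13}
$$

Next, $\|\partial_t\psi\|_{H^{k-1}}\lesssim M$ by the equation and (12), while $\|L_j\psi\|_{H^{k-1}}\lesssim M$ by (9), (10) and (13). Both $K$ and $y_jK$ are integrable, so (6) applies to each term of (11) and yields
$$
\|L_jN\|_{H^{k-1}}\lesssim M^3\langle t\rangle^{-1-\delta}. \tag{14}
$$

Finally, integrate (8) and insert (9):
$$
S_j\big(f(t_2)-f(t_1)\big)=-i\Big[U(-t)(x_jN)\Big]_{t_1}^{t_2}+i\int_{t_1}^{t_2}U(-t)\big(L_j+\tfrac12\alpha^j\big)N\,dt .
$$
By (12)–(14), the right side is $O(M^3\langle t_1\rangle^{-\delta})$ in $H^{k-1}$. By (12), $f(t_2)-f(t_1)$ obeys the same bound in $H^k$. Now apply (10). ∎

## 4. Proof of Theorem 1

We treat $t\ge0$; negative times are handled in the same way. Take $s$ as in (b), or $s=k$ if no further regularity is assumed, and put $X=\Sigma^k\cap H^s$.

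The group $U(t)$ is strongly continuous on $X$. By Lemma 3 and (7), $N:X\to X$ is Lipschitz on bounded sets. Picard iteration gives a maximal solution $\psi\in C([0,T^*);X)$, whose $X$ norm is unbounded if $T^*<\infty$. Since $N$ is also Lipschitz on bounded sets of $H^k$, solutions that are continuous in $H^k$ are unique.

The function $M(T)=\sup_{[0,T]}\|f\|_{\Sigma^k}$ is continuous, and $M(0)=\varepsilon$. By Proposition 4, $M(T)\le\varepsilon+CM(T)^3$ as long as $M(T)\le1$. If $\varepsilon_0=\varepsilon_0(k,\delta)$ is small, continuity gives $M(T)\le2\varepsilon$ for all $T<T^*$.

Lemma 2 now gives $\|\psi(t)\|_\infty\lesssim_a\varepsilon\langle t\rangle^{-a}$ for every $a<1$. By (5) and Gronwall's inequality,
$$
\|\psi(t)\|_{H^s}\le\|\psi_0\|_{H^s}\exp\Big(C_s\int_0^t\|\psi(\tau)\|_\infty^2\,d\tau\Big)\lesssim_s\|\psi_0\|_{H^s}.
$$
Together with (3), this bounds the $X$ norm on bounded time intervals. Hence $T^*=\infty$.

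By Proposition 4, $f(t)$ has a limit $\phi^+$ in $\Sigma^k$, and (a) holds. Put $r(t)=\psi(t)-U(t)\phi^+$. For every $a\in(\frac12,1)$, (5) gives
$$
\|r(t)\|_{H^s}\le\int_t^\infty\|N\|_{H^s}\,d\tau\lesssim_{a,s}\langle t\rangle^{1-2a}\|\psi_0\|_{H^s},
$$
which proves (b).

This bound with $s=k$, together with (3) and (a), gives $\|r(t)\|_{\Sigma^k}\lesssim\langle t\rangle^{2-2a}$. By Hölder's inequality, for $|\gamma|\le k$,
$$
\|\langle x\rangle^\theta\partial^\gamma r\|_2\le\|\partial^\gamma r\|_2^{1-\theta}\,\|\langle x\rangle\partial^\gamma r\|_2^\theta\lesssim\langle t\rangle^{1+\theta-2a}.
$$
Choosing $a>(1+\theta)/2$ proves (c). ∎

The proof applies without change to every finite sum of terms of the form (4). In particular it covers arbitrary matrices $A,B$, as remarked in [HL] for the argument given there.

## 5. Statement (c) fails for $\theta=1$

This section is not used in the proof of Theorem 1. It shows that the factor $U(-t)$ in (a) cannot be moved to the other term.

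**Proposition 5.** *Let $g\ne0$ satisfy $\Pi_+g=g$ and $\hat g\in C_c^\infty(\mathbb R^2\setminus\{0\})$. For all sufficiently small $\eta>0$, the solution of (1) with $\psi_0=\eta g$ satisfies*
$$
\liminf_{t\to\infty}\big\|\langle x\rangle\big(\psi(t)-U(t)\phi\big)\big\|_2>0\qquad\text{for every }\phi\in L^2 .
$$

*Proof.* The unweighted norm tends to $\|\phi^+-\phi\|_2$, so we may assume $\phi=\phi^+$. Write $(u_1,u_2)=\int u_1^\dagger u_2\,dx$ and $u=U(t)g=e^{-it\langle D\rangle}g$. Let $t\ge1$. Constants may depend on $g$, but not on $\eta$ or $t$.

*The free solution.* We use the convention $\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$. Stationary phase [H, §7.7], applied to the phase in Lemma 2, gives $u=\tilde u+O(t^{-2})$ uniformly in $x$, where
$$
\tilde u=t^{-1}e^{-i\sqrt{t^2-|x|^2}}\,b(x/t),\qquad
b\big(\xi/\langle\xi\rangle\big)=\frac{\langle\xi\rangle^2\hat g(\xi)}{2\pi i}.
$$
Here $b$ is smooth and compactly supported in $\{0<|v|<1\}$, and is extended by zero. We have $\|\tilde u\|_4\lesssim t^{-1/2}$. Since $u-\tilde u$ is bounded in $L^2$, we also have $\|u-\tilde u\|_4\lesssim t^{-1}$.

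For some $c>0$, $\tilde u$ vanishes on $|x|\le ct$, so $u=O(t^{-2})$ there. Outside that disc $\langle x\rangle^{-1}\lesssim t^{-1}$. Hence
$$
\|\langle x\rangle^{-1}u\|_2\lesssim t^{-1}. \tag{15}
$$

*Its self-interaction.* The relations $\mathcal D(\xi)\hat g=\langle\xi\rangle\hat g$ and $\mathcal D(\xi)\alpha^j+\alpha^j\mathcal D(\xi)=2\xi_j$ give $b(v)^\dagger\alpha^jb(v)=v_j|b(v)|^2$. So the currents of $\tilde u$ are
$$J^0=t^{-2}|b(x/t)|^2,\qquad J^j=(x_j/t)J^0.$$
They are bounded in $L^1$, and their gradients are $O(t^{-3})$. Thus $K*J^\mu=(\int K)J^\mu+O(t^{-3})$ uniformly, whenever $\langle y\rangle K\in L^1$. Since $\int G=1$ and $\int\partial_jG=0$,
$$
(\tilde u,N(\tilde u))=c_0t^{-2}+O(t^{-3}),\qquad c_0=\int(1-|v|^2)|b(v)|^4\,dv>0. \tag{16}
$$

*The nonlinear solution.* We use the classical estimate on $\mathbb R^2$ [Br, GV]
$$\|e^{\pm it\langle D\rangle}h\|_4\lesssim t^{-1/2}\|h\|_{W^{2,4/3}}.$$
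Since $\langle x\rangle^{-1}\in L^4$, it implies $\|U(t)h\|_4\lesssim t^{-1/2}\|h\|_{\Sigma^4}$. Proposition 4 gives $\|f(t)-\eta g\|_{\Sigma^4}\lesssim\eta^3$, and hence $\|\psi-\eta u\|_4\lesssim\eta^3t^{-1/2}$.

By the Hölder and Young inequalities, the form $(u_0,T_K(u_1,u_2,u_3))$ is bounded on $(L^4)^4$. Replacing $\psi$ by $\eta u$, and then $u$ by $\tilde u$, we obtain from (16)
$$
(u,N(\psi))=\eta^3t^{-2}\big(c_0+O(\eta^2)+O(t^{-1/2})\big).
$$
Let $r=\psi-U(t)\phi^+$. For small $\eta$ and large $t$, it follows that
$$
|(u(t),r(t))|=|(g,f(t)-\phi^+)|=\Big|\int_t^\infty(u,N(\psi))\,d\tau\Big|\ge\frac{c_0\eta^3}{2t}.
$$
By (15), the left side is $\lesssim t^{-1}\|\langle x\rangle r(t)\|_2$. Therefore $\|\langle x\rangle r(t)\|_2\gtrsim\eta^3$ for all large $t$. ∎

## References

[Ba] A. Bachelot, *Problème de Cauchy global pour des systèmes de Dirac–Klein–Gordon*, Ann. Inst. H. Poincaré Phys. Théor. 48 (1988).

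[Br] P. Brenner, *On scattering and everywhere defined scattering operators for nonlinear Klein–Gordon equations*, J. Differential Equations 56 (1985).

[CL] Y. Cho and K. Lee, *Small data scattering of Dirac equations with Yukawa type potentials in $L^2_x(\mathbb R^2)$*, arXiv:2107.11932.

[DL] S. Dong and K. Li, *Global solution to the cubic Dirac equation in two space dimensions*, arXiv:2111.04048.

[GV] J. Ginibre and G. Velo, *Time decay of finite energy solutions of the non linear Klein–Gordon and Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 43 (1985).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HL] H. Huh and K. Lee, *Cauchy problem for Dirac equations with Chern–Simons–Proca gauge field*, arXiv:2305.06527.

[HN] N. Hayashi and P. I. Naumkin, *Scattering operator for nonlinear Klein–Gordon equations*, Commun. Contemp. Math. 11 (2009).

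[HNO] N. Hayashi, P. I. Naumkin and T. Ogawa, *Scattering operator for semirelativistic Hartree type equation with a short range potential*, Differential Integral Equations 28 (2015), 1085–1104.

[K] S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985).

[LY] K. Lee and C. Yang, *Long-range scattering for 2D Dirac–Hartree equations*, arXiv:2608.12672.

[S] H. Sasaki, *Small data scattering for the one-dimensional nonlinear Dirac equation with power nonlinearity*, Comm. Partial Differential Equations 40 (2015).

[T] T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, American Mathematical Society, 2006.

[Z] Q. Zhang, *Global solutions of 2-D cubic Dirac equation with non-compactly supported data*, arXiv:2303.06897.
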